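\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rma}{\R_{\max}}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Ba}{\mathcal B}
\DeclareMathOperator{\per}{per}

\title{Analyticity of max-plus Lyapunov exponents\\ without memory loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lyapunov exponent of a product of i.i.d.\ max-plus matrices is known to
depend analytically on the probabilities when some product has rank one, a
hypothesis called memory loss.

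We remove this hypothesis. Consider integrable laws on $k\times k$ matrices
with the same null sets. They need not be discrete, and entries may equal
$-\infty$. If the exponent is finite and the graph of the system is strongly
connected, then the exponent is an analytic function of the law. Without
connectivity, it is the maximum of at most $k$ analytic functions, and this is
optimal. The reason is that every such system regenerates: at renewal times the
product factors through i.i.d.\ square matrices whose permanents add up exactly.
\end{abstract}

\section{Introduction}

Let $(A_t)$ be i.i.d.\ random $k\times k$ matrices with entries in
$\R\cup\{-\infty\}$, and let
\begin{equation}\label{rec}
x_j(t+1)=\max_i\bigl(x_i(t)+(A_t)_{ij}\bigr),\qquad x(0)=0.
\end{equation}
The Lyapunov exponent $L$ is the growth rate of the largest coordinate of
$x(t)$. It can rarely be written in closed form, so one asks how it depends on
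the law of the matrices.

Baccelli and Hong~\cite{BH} and Gaubert and Hong~\cite{GH} obtained analytic
expansions of $L$ for systems that forget their initial condition in finite
time. We show that no forgetting is needed. As long as the null sets of the law
do not change, $L$ can fail to be analytic only where the exponents of two
strongly connected components of the system cross.

Section~\ref{smodel} presents the model. Section~\ref{sres} reviews earlier
work, states the results, and derives analyticity from a regeneration theorem.
Section~\ref{sgeo} studies the bi-infinite optimal paths of the system, and
Section~\ref{sreg} uses them to prove the regeneration theorem.

\section{The model}\label{smodel}

\subsection{Where it arises}

In a timed event graph or a queueing network, $x_j(t)$ is the date of the
$t$-th event of type $j$, and $1/L$ is the throughput~\cite{BCOQ}. For a
max-plus automaton, $L$ is the mean weight per letter of a long random
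word~\cite{Gau}. It is also the time constant of directed last passage
percolation on a strip of width $k$, where the arcs of one layer may be
dependent and some may be missing.

\begin{example}\label{exmodel}
Two machines work side by side, and $x_j$ is the date at which the machine in
position $j$ becomes free. At each step we give a unit job to position $1$, or
give one to position $2$, or exchange the machines. These operations
are~\eqref{rec} with the matrices
\[
D_1=\begin{pmatrix}1&-\infty\\-\infty&0\end{pmatrix},\quad
D_2=\begin{pmatrix}0&-\infty\\-\infty&1\end{pmatrix},\quad
S=\begin{pmatrix}-\infty&0\\0&-\infty\end{pmatrix}.
\]
\end{example}

\subsection{Max-plus notation}

Write $\rma=\R\cup\{-\infty\}$ and $[k]=\{1,\dots,k\}$. The max-plus product
of two matrices, and the max-plus permanent of a square matrix, are
\[
(A\otimes A')_{ij}=\max_l\,(A_{il}+A'_{lj}),\qquad
\per M=\max_\pi\sum_i M_{i\pi(i)},
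\]
where $\pi$ runs over permutations. We denote by $\|A\|$ the largest entry of
$A$, and by $|A|$ the largest absolute value of a finite entry ($0$ if there is
none). The submatrix with rows $I$ and columns $J$ is $A^{I,J}$.

A law $\mu$ on $\rma^{k\times k}$ is \emph{integrable} if
$\int|A|\,d\mu<\infty$. Let $(A_t)_{t\in\Z}$ be i.i.d.\ with such a law, and put
$A_{[s,t]}=A_s\otimes\dots\otimes A_{t-1}$. By the subadditive ergodic theorem,
\[
L(\mu)=\lim_{t\to\infty}\frac{\E\|A_{[0,t]}\|}{t}
=\lim_{t\to\infty}\frac{\|A_{[0,t]}\|}{t}\quad\text{a.s.}
\]

\begin{definition}\
\begin{enumerate}
\item The \emph{graph} of $\mu$ has vertex set $[k]$, with an arc from $i$ to
$j$ when $\mu(A_{ij}>-\infty)>0$.
\item The law is \emph{mortal} if $\PP(\|A_{[0,t]}\|=-\infty)>0$ for some $t$,
and \emph{immortal} otherwise.
\item A \emph{class} is the set of all integrable laws that have the same null
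sets as a given one.
\end{enumerate}
\end{definition}

The graph and mortality depend only on the class. A mortal law has
$L=-\infty$, and an immortal one has $|L|\le\E|A_0|$.

\section{Analyticity of the exponent}\label{sres}

\subsection{Definition and earlier work}

Let $\Ba$ be the Banach space of complex Borel measures $\eta$ on
$\rma^{k\times k}$ with finite norm $\|\eta\|_\Ba=\int(1+|A|)\,d|\eta|$.

\begin{definition}
A function on a class $\Cl$ is \emph{analytic} if it extends to a holomorphic
function on an open subset of $\Ba$ containing $\Cl$.
\end{definition}

If $\mu_1,\dots,\mu_l$ are any integrable laws, the mixtures $\sum p_i\mu_i$
with all $p_i>0$ belong to one class. An analytic function on that class is
real-analytic in $p$. Taking Dirac masses gives the usual setting of finitely
many matrices drawn with varying probabilities.

A matrix has \emph{rank one} if its entries are of the form $u_i+v_j$ and are
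not all $-\infty$. The system has the \emph{memory loss property} if some
product $A_{[0,t]}$ has rank one with positive probability. Such a product cuts
the trajectory into independent pieces. Mairesse~\cite{Mai} used this property
to prove stability, and it is the hypothesis of the following result.

\begin{theorem}[Gaubert and Hong {\cite[Theorem 4.1]{GH}}]
Let finitely many matrices without a row of $-\infty$ be drawn independently
with probabilities $p_i>0$. If the memory loss property holds, then $L$ is an
analytic function of $p$.
\end{theorem}

This is a counterpart of the theorem of Peres~\cite{Per} for ordinary products
of invertible matrices with a simple top exponent.

The closest work without memory loss is that of Merlet~\cite{Mer10}. For a
semigroup that contains a matrix with finite entries, he shows that an
idempotent of minimal rank collapses some projective orbit to a point. He
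deduces a central limit theorem for countably supported laws, and his structure
theorem should also give analyticity under those hypotheses. Semigroups whose
elements all have maximal rank were studied by Guillon, Izhakian, Mairesse and
Merlet~\cite{GIMM}. These methods use the powers of a single matrix, which have
probability zero under a continuous law. The requirement of a product with
finite entries also excludes very simple systems.

\begin{example}\label{exswap}
Draw $D_1,D_2,S$ from Example~\ref{exmodel} with probabilities $p_1,p_2,p_3$.
Every product has exactly one finite entry in each row and each column. Hence no
product has rank one, and none has only finite entries. If $p_3>0$, each machine
spends half of its time in each position, so $L=(p_1+p_2)/2$. If $p_3=0$, then
$L=\max(p_1,p_2)$.
\end{example}

\subsection{Main results}

\begin{theorem}\label{main}
Let $\Cl$ be an immortal class of laws on $\rma^{k\times k}$. If its graph is
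strongly connected, then $L$ is analytic on $\Cl$. In general, $L$ is the
maximum of at most $k$ analytic functions on $\Cl$, namely the exponents of the
immortal strongly connected components.
\end{theorem}

Example~\ref{exswap}, a max-plus version of an example of Kifer~\cite{Kif},
shows that $L$ may be discontinuous when the class changes. The bound $k$ is
attained: if the $i$-th of $k$ diagonal matrices has a $1$ in position $i$ and
$0$ elsewhere on the diagonal, then $L=\max_i p_i$.

\begin{corollary}\label{cor}\
\begin{enumerate}
\item Let the matrices be $A(a_t)$, where $(a_t)$ is an irreducible Markov chain
on a finite set. As a function of the nonzero transition probabilities, the
exponent is identically $-\infty$ or is the maximum of finitely many
real-analytic functions.
\item Fix an immortal law with finite support, whose probabilities and finite
entries are rational. Then $L$ can be computed within $2^{-N}$ in time
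polynomial in $N$.
\end{enumerate}
\end{corollary}

In the second statement the law is fixed. When the matrices are part of the
input, approximating $L$ is NP-hard~\cite{BGT}.

Memory loss will be replaced by a weaker form of regeneration, which always
holds. To state it, we attach two auxiliary variables to each $A_t$: a
$k\times k$ matrix $U_t$ with entries uniform on $[0,1]$, and a \emph{mark}
$\epsilon_t$ uniform on $\{0,1\}$. All these entries and marks are independent
of one another and of $(A_t)$. We call $\omega_t=(A_t,U_t,\epsilon_t)$ the
\emph{letter} at time $t$.

Given measurable sets $E^-,E^+$ of words of $n$ letters, we say that $t$ is a
\emph{renewal time} if
\[
(\omega_{t-n},\dots,\omega_{t-1})\in E^-\quad\text{and}\quad
(\omega_t,\dots,\omega_{t+n-1})\in E^+.
\]
These $2n$ letters form the \emph{window} of $t$. Let
$\tau_0<\tau_1<\cdots$ be the renewal times that are at least $n$. The $i$-th
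\emph{cycle} is the word $(\omega_t)_{\tau_{i-1}\le t<\tau_i}$.

\begin{theorem}\label{regen}
Let $\Cl$ be an immortal class. There are a set $B\subset[k]$ of size $r\ge1$,
an integer $n\ge1$, and sets $E^\pm$ of positive probability such that the
following holds for every $\mu\in\Cl$. Put
$M_i=A_{[\tau_{i-1},\tau_i]}^{B,B}$.
\begin{enumerate}
\item[(i)] The cycles are i.i.d., and their length has an exponential tail.
\item[(ii)] Almost surely, for $m\ge1$ and $t\ge\tau_m+n$,
\[
A_{[0,t]}=A_{[0,\tau_0]}^{[k],B}\otimes M_1\otimes\dots\otimes M_m
\otimes A_{[\tau_m,t]}^{B,[k]}.
\]
\item[(iii)] Almost surely,
$\per(M_1\otimes\dots\otimes M_m)=\sum_{i=1}^m\per M_i>-\infty$.
\item[(iv)] If the graph is strongly connected, then
\[
L(\mu)=\frac{\E\per M_1}{r\,\E(\tau_1-\tau_0)}.
\]
\end{enumerate}
If some product has only finite entries with positive probability, we can also
arrange that, almost surely, every entry of $M_1\otimes\dots\otimes M_m$ lies
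within a deterministic constant of the random walk
$\frac1r\sum_{i\le m}\per M_i$, for all $m$.
\end{theorem}

When $r=1$, this is regeneration by matrices of rank one. In
Example~\ref{exswap} we have $r=2$, and the permanent counts the jobs given to
both machines together.

\subsection{Outline of the proof}

We read the entries of a product as weights of optimal paths, and use the
matrices $U_t$ to break ties. A counting argument shows that distinct
bi-infinite optimal paths never meet; $r$ is their number. A suitable finite
window reveals their positions at its centre, which gives the renewal times.
An exchange argument shows that between any two times these paths solve an
assignment problem. Their total weight is therefore a permanent, and it is
additive in time. This is done in Sections~\ref{sgeo} and~\ref{sreg}.

We also need the usual decomposition into components (see~\cite{Mer08}), which
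we prove in Section~\ref{sgen}.

\begin{lemma}\label{comp}
For a strongly connected component $c$ of the graph, let $\mu_c$ be the law of
$A_0^{c,c}$. Then $L(\mu)=\max_c L(\mu_c)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\mu\mapsto\mu_c$ extends to a bounded linear map on $\Ba$, and it sends
$\Cl$ into a single class. By Lemma~\ref{comp} we may therefore assume that the
graph is strongly connected.

Take the data of Theorem~\ref{regen}. For $m\ge1$, define a function $F_m$ of the
letters $\omega_{-n},\dots,\omega_{m+n-1}$ as follows. It equals
$\per A_{[0,m]}^{B,B}$ if $0$ and $m$ are consecutive renewal times and this
permanent is finite. Otherwise it equals $0$. Then
$|F_m|\le r\sum_{0\le t<m}|A_t|$. If $\kappa$ is the law of
$(U_0,\epsilon_0)$, the formula
\[
P_m(\eta)=\int F_m\,d(\eta\times\kappa)^{m+2n}
\]
thus defines a continuous homogeneous polynomial on $\Ba$.

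Fix $\mu\in\Cl$, and let $q>0$ be the probability of $E^-\times E^+$ under
$\mu$. Suppose $\|\eta-\mu\|_\Ba\le\delta$. Since $|\eta|\le\mu+|\eta-\mu|$, the
measure $(|\eta|\times\kappa)^{2n}$ gives the complement of $E^-\times E^+$ a
mass of at most $(1+\delta)^{2n}-q$. Choose $\delta>0$ so that this is at most
$1-q/2$.

The letters $\omega_0,\dots,\omega_{m-1}$ contain $\lfloor m/(2n)\rfloor$
disjoint blocks of length $2n$. When $F_m\ne0$, none of these blocks is in
$E^-\times E^+$. To estimate the contribution of $|A_t|$, we keep this constraint
on all blocks except the one containing $t$. At most $6n$ letters are left
unconstrained, so
\begin{equation}\label{tail}
\int|F_m|\,d(|\eta|\times\kappa)^{m+2n}
\le rm\,(\|\mu\|_\Ba+\delta)^{6n}\,(1-q/2)^{m/(2n)-2}.
\end{equation}
Hence $\sum_m P_m$ converges uniformly on a ball around each point of $\Cl$. Its
sum is holomorphic on the union of these balls.

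Under any $\mu\in\Cl$, the function $\sum_m F_m$ is integrable
by~\eqref{tail}. The sum of its shifts over the times $\tau_0\le t<\tau_j$ is
$\sum_{i\le j}\per M_i$. The ergodic theorem and Theorem~\ref{regen}(i), (iv)
give
\begin{equation}\label{series}
L(\mu)=\frac1r\sum_{m\ge1}P_m(\mu),
\end{equation}
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
1. Let $Q$ be the state space and $P$ the transition matrix. Choose a random map
$f:Q\to Q$ whose values $f(a)$ are independent with laws $P(a,\cdot)$. Define a
matrix indexed by $Q\times[k]$ whose entry from $(a,i)$ to $(a',j)$ is
$A(a)_{ij}$ if $a'=f(a)$, and $-\infty$ otherwise. Its law is polynomial in $P$,
and stays in one class when the zeros of $P$ are fixed.

A sequence of independent maps $f$ drives one copy of the chain from each initial
state. The largest entry of the product of the enlarged matrices is the maximum,
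over these copies, of the largest entry of the original product. All copies have
the same exponent, so Theorem~\ref{main} applies.

2. By Lemma~\ref{comp} and scaling, we may assume that the graph is strongly
connected and that the finite entries are integers. By Remark~\ref{box} below,
we can choose $E^\pm$ so that they prescribe the matrices and the marks, and
confine each $U_t$ to a box with rational corners. Letters then fall into
finitely many types with rational probabilities.

A product of at most $m$ matrices takes $O(m^{k^2})$ values. So $P_m(\mu)$ can be
computed exactly in time polynomial in $m$, by updating the joint distribution
of the current product and of the last $2n$ types. By~\eqref{tail}, $O(N)$ terms
of~\eqref{series} suffice.
\end{proof}

\section{Optimal paths}\label{sgeo}

\subsection{General facts}\label{sgen}

A \emph{path} on a time interval $[s,t]$ is a sequence
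$\gamma(s),\dots,\gamma(t)$ in $[k]$ such that all the entries
$(A_u)_{\gamma(u)\gamma(u+1)}$, $s\le u<t$, are finite. Its \emph{weight}
$w(\gamma)$ is their sum. The $(i,j)$ entry of $A_{[s,t]}$ is the largest weight
of a path from $i$ to $j$ on $[s,t]$. By integrability,
$\max_{0\le t\le N}|A_t|=o(N)$ almost surely.

\begin{proof}[Proof of Lemma~\ref{comp}]
Clearly $L(\mu)\ge L(\mu_c)$ for each $c$. Let $L'$ be a real number greater than
every $L(\mu_c)$. Write $Y^c_j$ for the largest weight of a path that stays in
$c$ on $[jm,(j+1)m]$. We can choose $m$, and then $K$, so that
$\E\max(Y^c_0,-K)\le mL'$ for all $c$. By the law of large numbers, a path that
stays in one component on $[s,t]\subset[0,N]$ has weight at most
$(t-s)L'+o(N)$, uniformly in $s$ and $t$. Almost surely, any path on $[0,N]$
consists of at most $k$ such pieces joined by single arcs. Thus $L(\mu)\le L'$.
\end{proof}

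From now on the law is immortal. The \emph{refined weight} of a path is
\[
\Bigl(w(\gamma),\ \sum_{s\le u<t}(U_u)_{\gamma(u)\gamma(u+1)}\Bigr)\in\R^2.
\]
We order $\R^2$ lexicographically; this order is compatible with addition. A
\emph{geodesic} is a path whose refined weight is maximal among the paths with
the same time interval and the same endpoints. In particular its weight is
maximal.

Almost surely, distinct paths on the same interval have distinct refined weights,
so a geodesic is determined by its endpoints. Subpaths of geodesics are
geodesics. Consequently:
\begin{equation}\label{interval}
\text{the times at which two geodesics agree form an interval.}
\end{equation}

A \emph{line} is a path indexed by $\Z$ whose finite subpaths are all geodesics.
Let $B_t^n$ be the set of positions at time $t$ of the geodesics on $[t-n,t+n]$.
By immortality these sets are almost surely nonempty, and they decrease with
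$n$. By a diagonal argument, their intersection $B_t$ is the set of positions of
lines at time $t$. We define
\[
r=\min\{\,j:\ \PP(\#B_0^n=j)>0\text{ for some }n\ge1\,\}.
\]
Since $B_0^n$ depends on finitely many letters, $r$ depends only on the class.

\subsection{Lines}

The next proof counts meeting points, in the manner of the coalescence arguments
of first passage percolation~\cite{LN}.

\begin{lemma}\label{lines}
Almost surely there are exactly $r$ lines, and no two of them ever occupy the
same position. Moreover $B_t=B_t^n$ whenever $\#B_t^n=r$.
\end{lemma}

\begin{proof}
Call $t$ a \emph{junction} if two lines agree at exactly one of the times $t$ and
$t+1$. There are at most $k^2$ geodesics on $[0,m]$. By~\eqref{interval}, each
pair of them accounts for at most two junctions. So $[0,m-1]$ contains at most
$k^4$ junctions. By stationarity, a given time is a junction with probability at
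most $k^4/m$, for every $m$. Hence there is almost surely no junction, and two
lines that meet are equal.

The number of lines is therefore $\#B_t$, for every $t$. It is at least $r$,
because $B_t=B_t^n$ for large $n$. By ergodicity, $\#B_t^n=r$ for some $t$ and
$n$, so it is also at most $r$. The last assertion follows from
$B_t\subset B_t^n$.
\end{proof}

Number the lines $\gamma_1,\dots,\gamma_r$ in a uniformly random order. The law
of $\bigl((\omega_t),\gamma_1,\dots,\gamma_r\bigr)$ is invariant under the time
shift. Poincar\'e's recurrence theorem gives the following principle.

\begin{quote}
(R) Consider an event involving the letters and the numbered lines. Almost
surely, if one of its time shifts occurs, then arbitrarily late shifts of it
occur.
\end{quote}

\begin{lemma}\label{assign}
Almost surely the following holds for all $s<t$ and every permutation
$\pi\ne\mathrm{id}$ of $[r]$. Any family of $r$ paths on $[s,t]$, the $a$-th of
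which joins $\gamma_a(s)$ to $\gamma_{\pi(a)}(t)$, has a strictly smaller total
refined weight than the lines on $[s,t]$. Consequently,
\begin{equation}\label{perline}
\per A_{[s,t]}^{B_s,B_t}=\sum_{a=1}^r w\bigl(\gamma_a|_{[s,t]}\bigr),
\end{equation}
and the restrictions of the lines to $[s,t]$ are determined by $B_s$, $B_t$ and
$\omega_s,\dots,\omega_{t-1}$.
\end{lemma}

\begin{proof}
Fix $\pi\ne\mathrm{id}$ and the length $t-s$. Suppose that some family has a
total refined weight at least that of the lines. By (R), this happens on $r!$
disjoint time intervals, with the same $\pi$. Let $I$ be an interval containing
them all.

We build $r$ paths on $I$. They start on the $r$ lines and follow lines, except
that in each of the chosen intervals they use the exceptional family. Since
$\pi^{r!}=\mathrm{id}$, the path that starts on $\gamma_a$ also ends on
$\gamma_a$. Its refined weight is thus at most that of $\gamma_a|_I$. By
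construction, the total refined weight of the new paths is at least that of the
lines. So equality holds for each $a$, and uniqueness of geodesics shows that the
$a$-th path is $\gamma_a|_I$.

However, at the end of the first chosen interval this path lies on
$\gamma_{\pi(a)}$. For $\pi(a)\ne a$ this contradicts Lemma~\ref{lines}.

The lines are therefore the unique family of maximal refined weight among the
families that join $B_s$ bijectively to $B_t$. Taking first coordinates
gives~\eqref{perline}.
\end{proof}

\section{Proof of the regeneration theorem}\label{sreg}

\subsection{Renewal times}

We need an event that locates the lines at time $0$ and keeps the past
independent of the future. Regeneration by a local configuration is also used
for first passage percolation on one-dimensional graphs~\cite{Ahl}.

\begin{lemma}\label{rect}
There are $n\ge1$, a set $B\subset[k]$ of size $r$, and sets $E^\pm$ of positive
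probability, such that $B_0^n=B$ almost surely on $E^-\times E^+$. The sets
$E^\pm$ put no condition on the marks, and the same data work for every law in
$\Cl$.
\end{lemma}

\begin{proof}
Choose $n$ and $B$ with $\#B=r$ and $\PP(B_0^n=B)>0$. The set $B_0^n$ is
determined by the positions of the finite entries of $A_{-n},\dots,A_{n-1}$ and
by the signs of finitely many real quantities, namely the coordinates of the
differences between refined weights of paths on $[-n,n]$. Fix positions and signs
that give $B_0^n=B$ and have positive probability.

Each of these quantities is a sum $\alpha+\beta$, where $\alpha$ depends on the
left $n$ letters and $\beta$ on the right $n$ letters. We have
\[
\{\alpha+\beta>0\}=\bigcup_{y\in\mathbb Q}\{\alpha>y\}\times\{\beta>-y\},
\]
and similarly for the opposite inequality. By independence,
$\{\alpha+\beta=0\}$ agrees up to a null set with the union of the sets
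$\{\alpha=y\}\times\{\beta=-y\}$ over the atoms $y$ of $\alpha$. So the chosen
event is, up to a null set, a countable union of product sets. One of them has
positive probability. The conclusion involves only null sets of finitely many
letters, so it holds throughout $\Cl$.
\end{proof}

\begin{remark}\label{box}
For a law with finite support, fix values of $A_{-n},\dots,A_{n-1}$ in the
support, and values of $U_{-n},\dots,U_{n-1}$ without ties, for which
$B_0^n=B$. The geodesics do not change when the $U_t$ move slightly. We may
therefore let $E^\pm$ prescribe the $A_t$ and confine each $U_t$ to a box with
rational corners.
\end{remark}

We now add to $E^\pm$ the condition that the $2n$ marks read $1,0,\dots,0$. Then
the windows of two renewal times cannot overlap. By Lemma~\ref{lines}, almost
surely $B_t=B_t^n=B$ at every renewal time $t$.

\begin{proof}[Proof of (i)--(iii)]
Read the letters from time $0$ on. Since windows do not overlap, the first
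complete window starts at time $g$ exactly when the first $g$ letters contain no
window, the next $n$ letters are in $E^-$, and the following $n$ are in $E^+$.
These conditions concern disjoint sets of letters, and the end of the window is a
stopping time. So the sequence splits into i.i.d.\ triples
\[
(\text{gap},\ \text{left half},\ \text{right half}),
\]
and the three members of a triple are independent. A cycle consists of one right
half followed by the next gap and the next left half. The cycles are therefore
i.i.d. Disjoint blocks of $2n$ letters are windows independently and with a fixed
positive probability, which gives the exponential tail. This proves (i).

If the time interval of a geodesic contains $[\tau_i-n,\tau_i+n]$, then the
geodesic is in $B$ at time $\tau_i$. This gives (ii). It also gives
$M_1\otimes\dots\otimes M_m=A_{[\tau_0,\tau_m]}^{B,B}$, so (iii) follows
from~\eqref{perline}, whose right side is finite and additive in time.
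\end{proof}

\begin{proof}[Proof of the last assertion]
Suppose that a product of $n'$ matrices has only finite entries with positive
probability. Before imposing the marks, lengthen $E^-$ on the left and $E^+$ on
the right by $n'$ letters with such a product. Since
$B_0^{n+n'}\subset B_0^n$, the minimality of $r$ shows that the conclusion of
Lemma~\ref{rect} still holds. Rename $n+n'$ as $n$, and shrink $E^\pm$ so that
$|A_t|\le K$ throughout the window, for some $K$.

Every element of $B$ lies on a line, so it starts a path across the old right
half and ends a path across the old left half. It follows that the rows indexed
by $B$ of the product over the new right half have all their entries in
$[-nK,nK]$. The same is true of the columns indexed by $B$ of the product over
the new left half. The matrix $A_{[\tau_0,\tau_m]}^{B,B}$ begins with a factor of
the first kind and ends with one of the second kind. So any two of its entries
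differ by at most $4nK$. Its permanent is a sum of $r$ entries, and (iii)
concludes the proof.
\end{proof}

\subsection{Slopes of the lines}

It remains to prove (iv). Put $Z_i=\sum_{\tau_{i-1}\le t<\tau_i}|A_t|$. The
stopping time $\tau_1+n$ has finite mean, so $Z_1$ is integrable by Wald's
identity. In particular $\max_{i\le m}Z_i=o(m)$ almost surely.

\begin{lemma}\label{slope}
There are deterministic numbers $(\lambda_b)_{b\in B}$ with the following
property. Almost surely, each line $\gamma$ has a slope
$\lambda(\gamma)=\lim_{t\to\infty}w(\gamma|_{[0,t]})/t$, and
$\lambda(\gamma)=\lambda_{\gamma(\tau_i)}$ for all $i\ge0$. Moreover
\[
\sum_{b\in B}\lambda_b=\frac{\E\per M_1}{\E(\tau_1-\tau_0)},\qquad
L(\mu)=\max_{b\in B}\lambda_b.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{assign}, the $i$-th cycle determines both the permutation of $B$
that the lines induce between $\tau_{i-1}$ and $\tau_i$, and their weights on
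that interval. So the positions at the times $\tau_i$ of the line that starts
from a given $b$ at time $\tau_0$ form a Markov chain on $B$. Its transition
matrix is doubly stochastic, so all states are recurrent.

The weights collected after the successive visits to a given state are i.i.d.\
and integrable. By the law of large numbers, the slope exists and depends only on
the recurrence class of $b$. Summing over the lines and using~\eqref{perline}
gives the first identity.

Clearly $L(\mu)\ge\max_b\lambda_b$. Conversely, consider a geodesic on
$[0,\tau_m+n]$. At each of the times $\tau_0,\dots,\tau_m$ it lies on a line.
By~\eqref{interval} it meets each line along an interval. Between $\tau_0$ and
$\tau_m$ it therefore consists of at most $r$ pieces of lines, separated by at
most $r-1$ cycles. These cycles and the two ends contribute $o(m)$. A piece of a
line $\gamma$ on $[s,t]\subset[0,\tau_m]$ contributes
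$(t-s)\lambda(\gamma)+o(m)$, uniformly in $s$ and $t$. Hence
$L(\mu)\le\max_b\lambda_b$.
\end{proof}

Assertion (iv) now follows from the next lemma.

\begin{lemma}
If the graph is strongly connected, then all the $\lambda_b$ are equal.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{reach}
\PP\bigl((M_1)_{bb'}>-\infty\bigr)>0\qquad\text{for all }b,b'\in B.
\end{equation}
Lines pass through $b$ and $b'$ at renewal times. So there are $j,j'\in[k]$ such
that, with positive probability, a right half carries a path from $b$ to $j$ and
a left half carries a path from $j'$ to $b'$. The graph contains a walk from $j$
to $j'$, of some length $g$. With positive probability, $g$ letters carry this
walk and all have mark $1$. Such a word contains no window, so it can occur as a
gap. The three parts of a cycle are independent, and~\eqref{reach} follows.

For two lines, write $\gamma\to\gamma'$ if some finite path starts on $\gamma$
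and ends on $\gamma'$. By (R), there are then such paths at arbitrarily late
times, all of the same length $\ell$. In particular the relation $\to$ is
transitive.

Suppose that $\gamma\to\gamma'$ and $\gamma'\to\gamma$. Leave $\gamma$ for
$\gamma'$ along a fixed path, follow $\gamma'$ until a late time $t$, and return
to $\gamma$ during $[t,t+\ell]$. The resulting path has weight
$t\lambda(\gamma')+o(t)$. It has the same endpoints as a piece of $\gamma$, which
is a geodesic. Thus $\lambda(\gamma')\le\lambda(\gamma)$, and by symmetry the two
slopes are equal.

Now fix $b'\in B$, and follow the line $\gamma$ that occupies a given position at
time $\tau_0$. Its position at time $\tau_{i-1}$ is determined by the first $i-1$
cycles, which are independent of $M_i$. By~\eqref{reach}, the entry of $M_i$ from
this position to $b'$ is almost surely finite for some $i$. So, for every line
$\gamma$ and every $b'$, there is a line $\gamma'$ with $\gamma\to\gamma'$ and
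$\lambda(\gamma')=\lambda_{b'}$.

Since $\to$ is a transitive relation on a finite set, there is a line $\gamma$
for which $\gamma\to\gamma'$ always implies $\gamma'\to\gamma$. For this line,
the two preceding paragraphs give $\lambda_{b'}=\lambda(\gamma)$ for every
$b'\in B$.
\end{proof}

This completes the proof of Theorem~\ref{regen}, and hence of
Theorem~\ref{main}.

\begin{remark}
For all $r\times r$ matrices we have
$\per(M\otimes M')\ge\per M+\per M'$ and $\per M\le r\|M\|$. So the ratio in
Theorem~\ref{regen}(iv) is a lower bound for $L$ for \emph{any} nonempty set $B$
and any sets $E^\pm$ of positive probability whose windows cannot overlap. For an
immortal law with a strongly connected graph, we obtain
\[
L(\mu)=\max_{B,\,n,\,E^\pm}\
\frac{\E\per A_{[\tau_0,\tau_1]}^{B,B}}{\#B\cdot\E(\tau_1-\tau_0)},
\]
and a single choice attains the maximum on the whole class. The proof gives no
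bound on the window length $n$ of this choice, and hence no explicit radius of
analyticity.
\end{remark}

\end{document}
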